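\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\VectH}{\mathrm{Vect}_H}
\newcommand{\Rep}{\mathrm{Rep}\,}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bo}{\mathbin{\bar{\otimes}}}
\newcommand{\wo}{\mathbin{\widetilde{\otimes}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\mathbf{L}}

\begin{document}
\title{\bf L-operators for Dynamical Yang-Baxter Maps\\
as Modules on Spaces of Arrows}
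\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Shibukawa and Takeuchi that
identifies the tensor category of L-operators for a dynamical
Yang-Baxter map with that of dynamical representations of its FRT
bialgebroid. Restricted to finitely supported functions, a dynamical
representation is an ordinary module spanned by the arrows of a quiver.
An L-operator is a matrix of operators on this module, and its axioms
are the defining relations of the bialgebroid.
\end{abstract}

\noindent 2020 Mathematics Subject Classification:
primary 16T25; secondary 16T10, 18M05.

\section{Introduction}
Faddeev, Reshetikhin, and Takhtajan \cite{FRT} attached to an R-matrix a
bialgebra whose modules are described by L-operators. Etingof and
Varchenko \cite{EV} extended this correspondence to dynamical
R-matrices. There the bialgebra becomes a bialgebroid, and modules give
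way to dynamical representations, which act by difference operators.
Shibukawa and Takeuchi \cite{ST} treated the set-theoretical case,
starting from the following notion of Shibukawa \cite{Sh05}.

Fix nonempty sets $H$ and $X$ and a map $H\times X\to H$,
$(\lambda,x)\mapsto\lambda x$.

\begin{definition}
A family of maps $R(\lambda):X\times X\to X\times X$ $(\lambda\in H)$ is
a dynamical Yang-Baxter map if
\[
R^{23}(\lambda)R^{13}(\lambda X^{(2)})R^{12}(\lambda)
=R^{12}(\lambda X^{(3)})R^{13}(\lambda)R^{23}(\lambda X^{(1)})
\]
on $X^3$, where $X^{(i)}$ stands for the $i$-th entry of the argument.
It has weight zero if $(\lambda v)u=(\lambda x)y$ whenever
$(u,v)=R(\lambda)(x,y)$.
\end{definition}

As in \cite{ST}, we suppose that $X$ is finite and that each translation
$\lambda\mapsto\lambda x$ is bijective. The weight zero condition says
that $\sigma_R(\lambda)(x,y)=R(\lambda)(y,x)$ is an endomorphism of
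$X\bo X$ in a tensor category $\VectH$. Any such endomorphism $\sigma$
determines a category $\Rep\sigma$ of L-operators and an algebra
$A_\sigma$, with its category $\DR(A_\sigma)$ of dynamical
representations. All these objects are defined below. Our purpose is to
give a short proof of the following.

\begin{theorem}[{\cite[Section 11]{ST}}]\label{main}
For every morphism $\sigma:X\bo X\to X\bo X$ of $\VectH$, both
$\Rep\sigma$ and $\DR(A_\sigma)$ are tensor categories. They are
isomorphic by a strict tensor functor which is the identity on the
underlying objects and morphisms of $\VectH$.
\end{theorem}

The case $\sigma=\sigma_R$, in which one writes $\Rep R$ and $A_R$, is
the main theorem of \cite{ST}.

\begin{corollary}[{\cite[Theorem 1.3]{ST}}]
For a bijective dynamical Yang-Baxter map $R(\lambda)$ of weight zero,
$\Rep R$ and $\DR(A_R)$ are canonically isomorphic tensor categories.
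\end{corollary}

The proof in \cite{ST} converts each difference operator into a morphism
between tensor products with one-point objects. Products and inverses
must then be rebuilt from such morphisms, by the operations $*_V$,
$\vee$, and $\wedge$, and the tensor structure of $\DR(A_\sigma)$ is
obtained from a theory of pre-tensor categories and pre-tensor functors.

We need none of this. A difference operator is determined by its action
on finitely supported functions. These have a basis consisting of the
arrows of a quiver, and the arrows of a tensor product are the composable
pairs of arrows. Dynamical representations and their tensor products thus
become ordinary modules and their tensor products. Moreover, the arrow
spaces of $V\bo X$ and $X\bo V$ are both direct sums of $|X|$ copies of
that of $V$. An L-operator is therefore a matrix, and the three relations
of $A_\sigma$ say in turn that it is a morphism, that it is invertible,
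and that it satisfies the RLL relation. No finiteness of $H$ or $V$ is
required.

The closest earlier idea is due to Matsumoto and Shimizu
\cite[Section 2]{MS}, who embedded dynamical sets into quivers as a
tensor category; our arrow spaces linearize their embedding. Spaces
graded by arrows also underlie Hayashi's face algebras \cite{Ha} and the
work of Felder and Ren \cite{FR}. Formula \eqref{tensor} below is the
usual action on a tensor product of modules over a bialgebroid
\cite{Sc}. For FRT bialgebroids defined by coends, Shimizu \cite{Shi}
described the ordinary modules as a lax centralizer. Variants of
$A_\sigma$ with an antipode are constructed in \cite{Sh16,OS}. Our
contribution is the reduction of dynamical representations to modules on
arrow spaces, and the proof that results from it. We take the definitions
from \cite{ST} but assume no result of any of these papers.

Section \ref{s:arrows} sets up the arrow spaces. Sections \ref{s:dr} and
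\ref{s:tp} carry out the reduction to modules, Section \ref{s:A} recalls
$A_\sigma$, and Section \ref{s:iso} proves Theorem \ref{main}. The
appendix, which that proof does not use, recovers the two other principal
results of \cite{ST}.

\medskip\noindent{\bf Conventions.}
Algebras and their homomorphisms are unital and over $\C$. The vector
space with basis $V$ is $\C V$, and matrix entries are defined by
$F(v)=\sum_w wF_{wv}$. We write $M$ for the algebra of all functions
$H\to\C$, and $\delta_\lambda\in M$ for the indicator of $\lambda$. The
translations generate a group $G$ acting on $H$ from the right, and
$x\in X$ also denotes its image in $G$. For $\alpha\in G$ and $f\in M$,
put $(T_\alpha f)(\lambda)=f(\lambda\alpha)$.

\section{Tensor category $\VectH$ and its arrow spaces}\label{s:arrows}
An object of $\VectH$ is a nonempty set $V$ with a map $H\times V\to H$,
$(\lambda,v)\mapsto\lambda v$. A morphism $\varphi:V\to W$ is a family of
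linear maps $\varphi(\lambda):\C V\to\C W$ with $\varphi(\lambda)_{wv}=0$
unless $\lambda w=\lambda v$. Composition is pointwise. The tensor
product is $V\bo W=V\times W$, with
\[
\lambda(v,w)=(\lambda w)v,\qquad
(\varphi\bo\psi)(\lambda)(v,w)=\varphi(\lambda w)(v)\otimes\psi(\lambda)(w).
\]
The unit is $I=\{e\}$ with $\lambda e=\lambda$. The constraints move
brackets and delete $e$; we treat them as identifications.

Let $P(V)\subset\Map(H,\C V)$ be the space of finitely supported maps.
It has the basis $[\lambda,v]=\delta_\lambda v$. We call $[\lambda,v]$ an
\emph{arrow} with source $\lambda$ and target $\lambda v$. For $f\in M$,
define operators on $\Map(H,\C V)$ by
\[
(\mu_l(f)g)(\lambda)_v=f(\lambda v)g(\lambda)_v,\qquad
(\mu_r(f)g)(\lambda)=f(\lambda)g(\lambda).
\]
They multiply an arrow by the value of $f$ at its target and at its
source, respectively.

A linear map $F:P(V)\to P(W)$ has \emph{degree}
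$(\alpha,\beta)\in G\times G$ if it sends each arrow $\lambda\to\nu$ to a
combination of arrows $\lambda\beta^{-1}\to\nu\alpha^{-1}$. This is
equivalent to
\begin{equation}\label{deg}
F\mu_l(f)=\mu_l(T_\alpha f)F,\qquad F\mu_r(f)=\mu_r(T_\beta f)F
\qquad(f\in M),
\end{equation}
as one sees by evaluating on arrows and, for the converse, taking
$f=\delta_\nu$ and $f=\delta_\lambda$.

A morphism $\varphi:V\to W$ acts on maps by
$(\varphi g)(\lambda)=\varphi(\lambda)g(\lambda)$, so that
$\varphi[\lambda,v]=\sum_w\varphi(\lambda)_{wv}[\lambda,w]$. Hence
\emph{the morphisms $V\to W$ are precisely the linear maps
$P(V)\to P(W)$ of degree $(1,1)$}.

Define a bilinear concatenation $P(V)\times P(W)\to P(V\bo W)$ by
\[
[\kappa,v]\cdot[\lambda,w]=
\begin{cases}[\lambda,(v,w)]&\text{if }\kappa=\lambda w,\\
0&\text{otherwise.}\end{cases}
\]
It is associative, and every arrow of $V\bo W$ is a product of two
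arrows. In formulas, operators are applied before the dot.

\begin{lemma}\label{l:concat}
For $\xi\in P(V)$, $\eta\in P(W)$, $f\in M$, and morphisms $\varphi$,
$\psi$,
\begin{gather}
\mu_r(f)\xi\cdot\eta=\xi\cdot\mu_l(f)\eta,\label{bal}\\
\mu_l(f)(\xi\cdot\eta)=\mu_l(f)\xi\cdot\eta,\qquad
\mu_r(f)(\xi\cdot\eta)=\xi\cdot\mu_r(f)\eta,\label{outer}\\
(\varphi\bo\psi)(\xi\cdot\eta)=\varphi\xi\cdot\psi\eta.\label{mor}
\end{gather}
\end{lemma}
\begin{proof}
Let $\xi$ and $\eta$ be arrows. All the maps involved preserve sources
and targets, so every term vanishes unless $\xi=[\lambda w,v]$ and
$\eta=[\lambda,w]$. In that case the identities are the definitions of
$\mu_l$, $\mu_r$, and $\varphi\bo\psi$.
\end{proof}

By \eqref{mor}, $\bo$ is a functor and the constraints are natural, so
$\VectH$ is a tensor category.

Now let $Y$ be $X$ or $X\bo X$. For $y\in Y$ the map
$\lambda\mapsto\lambda y$ is bijective. Put
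$y\cdot\xi=\sum_\lambda[\lambda,y]\cdot\xi$ and
$\xi\cdot y=\sum_\lambda\xi\cdot[\lambda,y]$. For an arrow, each sum has
exactly one nonzero term:
\begin{equation}\label{attach}
y\cdot[\lambda,v]=[\lambda,(y,v)],\qquad
[\lambda,v]\cdot y=[\lambda y^{-1},(v,y)].
\end{equation}
Associativity and Lemma \ref{l:concat} apply to these sums term by term.
For instance, $\xi\cdot(y,y')=\xi\cdot y\cdot y'$ and
$(\varphi\bo\id)(\xi\cdot y)=\varphi\xi\cdot y$.

Fix a morphism $\sigma:X\bo X\to X\bo X$. The letters $p,q,r,s$ will
range over $X\bo X$, and $\sigma_{pq}\in M$ is the function
$\lambda\mapsto\sigma(\lambda)_{pq}$.

\begin{lemma}\label{l:free}
Each vector of $P(Y\bo V)$ is uniquely a sum $\sum_y y\cdot\xi_y$, and
each vector of $P(V\bo Y)$ is uniquely a sum $\sum_y\xi_y\cdot y$, with
$\xi_y\in P(V)$. Moreover,
\begin{equation}\label{sig}
(\sigma\bo\id)(q\cdot\xi)=\sum_p p\cdot\mu_l(\sigma_{pq})\xi,\qquad
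(\id\bo\sigma)(\xi\cdot r)=\sum_q\mu_r(\sigma_{qr})(\xi\cdot q).
\end{equation}
\end{lemma}
\begin{proof}
The formulas \eqref{attach} are bijections between bases. For
\eqref{sig}, insert $\sigma[\lambda,q]=\sum_p\mu_r(\sigma_{pq})[\lambda,p]$
in \eqref{mor}, use \eqref{bal} or \eqref{outer} respectively, and sum
over $\lambda$.
\end{proof}

\section{Dynamical representations}\label{s:dr}
An \emph{$(H,X)$-algebra} is an algebra
$A=\sum_{\alpha,\beta\in G}A_{\alpha,\beta}$, the sum of subspaces not
necessarily being direct, with
$A_{\alpha,\beta}A_{\gamma,\delta}\subset A_{\alpha\gamma,\beta\delta}$.
It carries homomorphisms $\mu_l,\mu_r:M\to A_{1,1}$ with commuting
images, such that every $F\in A_{\alpha,\beta}$ satisfies \eqref{deg}.
Homomorphisms of $(H,X)$-algebras respect the subspaces, $\mu_l$, and
$\mu_r$.

Let $D(V)_{\alpha,\beta}$ be the space of operators $U$ on $\Map(H,\C V)$
of the form
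\[
(Ug)(\lambda)=u(\lambda)g(\lambda\beta),
\]
where the \emph{coefficient} $u(\lambda)\in\End(\C V)$ satisfies
$u(\lambda)_{vw}=0$ unless $(\lambda v)\alpha=(\lambda\beta)w$.

\begin{definition}
A dynamical representation of $A$ on an object $V$ is an algebra
homomorphism $\pi_V:A\to\End(\Map(H,\C V))$ which maps $A_{\alpha,\beta}$
into $D(V)_{\alpha,\beta}$, and sends $\mu_l(f)$, $\mu_r(f)$ to the
operators with the same names. These form a category $\DR(A)$, whose
morphisms are the morphisms $\varphi$ of $\VectH$ with
$\varphi\,\pi_V(a)=\pi_W(a)\varphi$ for all $a\in A$.
\end{definition}

Call an $A$-module structure on $P(V)$ \emph{standard} if $\mu_l(f)$ and
$\mu_r(f)$ act by the operators with the same names.

\begin{proposition}\label{p:mod}
Restriction to $P(V)$ is a bijection from the dynamical representations
of $A$ on $V$ to the standard $A$-module structures on $P(V)$. A morphism
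of $\VectH$ is a morphism of dynamical representations if and only if it
is $A$-linear on arrow spaces.
\end{proposition}
\begin{proof}
An operator $U\in D(V)_{\alpha,\beta}$ acts on arrows by
\begin{equation}\label{res}
U[\lambda\beta,w]=\sum_v u(\lambda)_{vw}[\lambda,v].
\end{equation}
The condition on $u$ says exactly that this map has degree
$(\alpha,\beta)$. So the restrictions of the elements of
$D(V)_{\alpha,\beta}$ are all the operators of that degree on $P(V)$. In
particular, a dynamical representation restricts to a standard module.

Call a linear map $F:\Map(H,\C V)\to\Map(H,\C W)$ \emph{local} if, for
each $\lambda$, there is a finite set $S\subset H$ such that
$(Fg)(\lambda)$ depends only on $g|_S$. Morphisms of $\VectH$ and
elements of $D(V)_{\alpha,\beta}$ are local, as are linear combinations
and composites of local maps. A local map is determined by its
restriction to $P(V)$, because $g$ may be replaced by zero outside $S$.

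In a standard module, $a\in A_{\alpha,\beta}$ acts with degree
$(\alpha,\beta)$ by \eqref{deg}, so its action extends to an element of
$D(V)_{\alpha,\beta}$. Taking sums, the action of any $a\in A$ has a
local extension $\pi_V(a)$, which is unique. By uniqueness, $\pi_V$ is an
algebra homomorphism respecting $\mu_l$ and $\mu_r$. Finally,
$\varphi\,\pi_V(a)$ and $\pi_W(a)\varphi$ are local, so their equality
can be tested on $P(V)$.
\end{proof}

\section{Tensor products of dynamical representations}\label{s:tp}
Let $J$ be the right ideal of $A\otimes A$ generated by the elements
$j_f=\mu_r(f)\otimes1-1\otimes\mu_l(f)$, and let $B$ be the subalgebra
$\sum_{\alpha,\gamma,\beta}A_{\alpha,\gamma}\otimes A_{\gamma,\beta}$.
For $b\in A_{\alpha,\gamma}\otimes A_{\gamma,\beta}$ we have
$bj_f=j_{T_\gamma f}b$, whence $BJ\subset J$. So $A\wo A=B/(B\cap J)$ is
an $(H,X)$-algebra. Its $(\alpha,\beta)$-subspace is the image of
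$\sum_\gamma A_{\alpha,\gamma}\otimes A_{\gamma,\beta}$, and its two maps
from $M$ are $\mu_l(f)\otimes1$ and $1\otimes\mu_r(f)$. Another
$(H,X)$-algebra is $I_{H,X}=\sum_\alpha MT_\alpha\subset\End(M)$. Here
$MT_\alpha$ is placed in degree $(\alpha,\alpha)$, the other subspaces
are zero, and $\mu_l(f)=\mu_r(f)$ is multiplication by $f$.

Suppose that $\Delta:A\to A\wo A$ and $\varepsilon:A\to I_{H,X}$ are
homomorphisms of $(H,X)$-algebras. We write $\Delta(a)=\sum a'\otimes a''$
for a representative each of whose terms has $a'\in A_{\alpha,\gamma}$
and $a''\in A_{\gamma,\beta}$ for some $\alpha,\gamma,\beta$.

The unit object of $\DR(A)$ is $\varepsilon$, regarded as a dynamical
representation on $I$ through $\Map(H,\C I)=M$. The tensor product is
defined in \cite[Section 9]{ST} by
\[
(\pi_V\bo\pi_W)(a)=\sum\pi_V(a')\odot\pi_W(a'').
\]
Here, for $U\in D(V)_{\alpha,\gamma}$ and $U'\in D(W)_{\gamma,\beta}$
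with coefficients $u$ and $u'$, we write $U\odot U'$ for the local
operator denoted there by $U^{(1)}\circ U'^{(2)}$, namely
\[
((U\odot U')g)(\lambda)_{(v,w)}
=\sum_{v',w'}u(\lambda w)_{vv'}\,u'(\lambda)_{ww'}\,g(\lambda\beta)_{(v',w')}.
\]
The tensor product of morphisms and the constraints are taken from
$\VectH$.

\begin{proposition}\label{p:tensor}
$\pi_V\bo\pi_W$ is a well-defined dynamical representation on $V\bo W$,
and the corresponding module is given by
\begin{equation}\label{tensor}
a(\xi\cdot\eta)=\sum a'\xi\cdot a''\eta .
\end{equation}
\end{proposition}
\begin{proof}
We claim that $(U\odot U')(\xi\cdot\eta)=U\xi\cdot U'\eta$ for arrows
$\xi$ and $\eta$. If the source of $\xi$ differs from the target of
$\eta$, both sides vanish, since $U$ and $U'$ move these two points by
the same element $\gamma^{-1}$. Otherwise, write $\eta=[\lambda\beta,w']$
and $\xi=[(\lambda\beta)w',v']$. Each $w$ occurring in
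$U'\eta=\sum_wu'(\lambda)_{ww'}[\lambda,w]$ satisfies
$(\lambda w)\gamma=(\lambda\beta)w'$, so \eqref{res} gives
$U\xi=\sum_vu(\lambda w)_{vv'}[\lambda w,v]$ for this $w$. Thus both
sides equal
$\sum_{v,w}u(\lambda w)_{vv'}u'(\lambda)_{ww'}[\lambda,(v,w)]$.

Hence the restriction of $(\pi_V\bo\pi_W)(a)$ to $P(V\bo W)$ satisfies
\eqref{tensor}. It is independent of the representative of $\Delta(a)$,
because $J$ contributes zero by \eqref{bal}. It defines a module because
$\Delta$ is a homomorphism, and this module is standard by \eqref{outer}.
Being local, $(\pi_V\bo\pi_W)(a)$ is the extension constructed in
Proposition \ref{p:mod}.
\end{proof}

\section{The algebra $A_\sigma$}\label{s:A}
Given a matrix $(L_{xy})_{x,y\in X}$ with entries in an algebra, put
$\bL_{(x,x')(y,y')}=L_{x'y'}L_{xy}$.

\begin{definition}[{\cite[Section 7]{ST}}]
The algebra $A_\sigma$ is generated by two commuting homomorphic images
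$\mu_l(M)$, $\mu_r(M)$ of $M$ and by elements $L_{xy}$, $\bar L_{xy}$
$(x,y\in X)$, subject to the following relations.
\begin{itemize}
\item[(R1)] $L_{xy}$ and $\bar L_{xy}$ satisfy \eqref{deg} with
$(\alpha,\beta)=(x,y)$ and $(y^{-1},x^{-1})$, respectively.
\item[(R2)] $\sum_zL_{xz}\bar L_{zy}=\delta_{xy}=\sum_z\bar L_{xz}L_{zy}$.
\item[(R3)] $\sum_q\mu_l(\sigma_{pq})\bL_{qr}=\sum_q\mu_r(\sigma_{qr})\bL_{pq}$.
\end{itemize}
\end{definition}

Give $L_{xy}$ and $\bar L_{xy}$ the degrees in (R1), and give $\mu_l(f)$
and $\mu_r(f)$ the degree $(1,1)$. Then $A_\sigma$ is an $(H,X)$-algebra
whose $(\alpha,\beta)$-subspace is spanned by the words of that degree.
The next verification is the usual one for FRT algebras, as in \cite{ST}.

\begin{proposition}\label{p:delta}
There are homomorphisms of $(H,X)$-algebras
$\Delta:A_\sigma\to A_\sigma\wo A_\sigma$ and
$\varepsilon:A_\sigma\to I_{H,X}$ with
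\begin{align*}
\Delta(L_{xy})&=\sum_zL_{xz}\otimes L_{zy},&
\varepsilon(L_{xy})&=\delta_{xy}T_x,\\
\Delta(\bar L_{xy})&=\sum_z\bar L_{zy}\otimes\bar L_{xz},&
\varepsilon(\bar L_{xy})&=\delta_{xy}T_x^{-1}.
\end{align*}
\end{proposition}
\begin{proof}
The images have the right degrees, so they satisfy (R1). Relation (R2) is
clear for $\varepsilon$. For $\Delta$, its two sums become
\[
\sum_{z,i,j}L_{xi}\bar L_{jy}\otimes L_{iz}\bar L_{zj},\qquad
\sum_{z,i,j}\bar L_{iz}L_{zj}\otimes\bar L_{xi}L_{jy},
\]
and each equals $\delta_{xy}$, by summing first over $z$.

Under $\varepsilon$, the two sides of (R3) send $h\in M$ to the functions
$\sigma_{pr}(\lambda)h(\lambda r)$ and $\sigma_{pr}(\lambda)h(\lambda p)$.
These agree because $\sigma$ is a morphism. Under $\Delta$, the element
$\bL_{pr}$ goes to $\sum_q\bL_{pq}\otimes\bL_{qr}$. Using (R3) twice, we
obtain, modulo $J$,
\begin{align*}
\sum_{q,s}\mu_l(\sigma_{pq})\bL_{qs}\otimes\bL_{sr}
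&=\sum_{q,s}\mu_r(\sigma_{qs})\bL_{pq}\otimes\bL_{sr}\\
&\equiv\sum_{q,s}\bL_{pq}\otimes\mu_l(\sigma_{qs})\bL_{sr}
=\sum_{q,s}\bL_{pq}\otimes\mu_r(\sigma_{sr})\bL_{qs}.
\end{align*}
The two ends are the images of the two sides of (R3).
\end{proof}

\section{Tensor categories $\Rep\sigma$ and $\DR(A_\sigma)$}\label{s:iso}
\begin{definition}
An L-operator on $V$ is an isomorphism $\cL:V\bo X\to X\bo V$ such that
$\cL^{(2)}=(\id_X\bo\cL)(\cL\bo\id_X)$ satisfies the RLL relation
\begin{equation}\label{RLL}
(\sigma\bo\id_V)\cL^{(2)}=\cL^{(2)}(\id_V\bo\sigma).
\end{equation}
The category $\Rep\sigma$ has the pairs $(V,\cL_V)$ as objects. Its
morphisms are the morphisms $\varphi:V\to W$ with
$(\id\bo\varphi)\cL_V=\cL_W(\varphi\bo\id)$. Its tensor product is
$\cL_V\boxtimes\cL_W=(\cL_V\bo\id_W)(\id_V\bo\cL_W)$, and its unit is
$(I,\id_X)$. The tensor product of morphisms and the constraints are
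taken from $\VectH$.
\end{definition}

Fix $V$. By Lemma \ref{l:free}, the formulas
\begin{equation}\label{dict}
\cL(\xi\cdot y)=\sum_xx\cdot L_{xy}\xi,\qquad
\bar\cL(y\cdot\xi)=\sum_x\bar L_{xy}\xi\cdot x
\end{equation}
identify arbitrary linear maps $\cL:P(V\bo X)\to P(X\bo V)$ and
$\bar\cL:P(X\bo V)\to P(V\bo X)$ with arbitrary matrices $(L_{xy})$ and
$(\bar L_{xy})$ of operators on $P(V)$.

\begin{proposition}\label{p:dict}
These operators satisfy {\rm(R1)--(R3)} if and only if $\cL$ is an
L-operator on $V$ with inverse $\bar\cL$.
\end{proposition}
\begin{proof}
\emph{Relation {\rm(R1)} says that $\cL$ and $\bar\cL$ are morphisms.}
Let $\xi$ be an arrow $\lambda\to\nu$. By \eqref{attach}, $\xi\cdot y$ is
an arrow $\lambda y^{-1}\to\nu$. An arrow $x\cdot\eta$ has these
endpoints exactly when $\eta$ is an arrow $\lambda y^{-1}\to\nu x^{-1}$.
So $\cL$ has degree $(1,1)$ if and only if each $L_{xy}$ has degree
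$(x,y)$. Likewise $y\cdot\xi$ is an arrow $\lambda\to\nu y$, and
$\eta\cdot x$ has these endpoints exactly when $\eta$ is an arrow
$\lambda x\to\nu y$. So $\bar\cL$ has degree $(1,1)$ if and only if each
$\bar L_{xy}$ has degree $(y^{-1},x^{-1})$.

\emph{Relation {\rm(R2)} says that $\cL$ and $\bar\cL$ are mutually
inverse.} Indeed,
\[
\cL\bar\cL(y\cdot\xi)=\sum_{x,z}x\cdot L_{xz}\bar L_{zy}\xi,\qquad
\bar\cL\cL(\xi\cdot y)=\sum_{x,z}\bar L_{xz}L_{zy}\xi\cdot x .
\]

\emph{For a morphism $\cL$, relation {\rm(R3)} is \eqref{RLL}.} Applying
\eqref{dict} twice gives
$\cL^{(2)}(\xi\cdot y\cdot y')=\sum_{x,x'}x\cdot x'\cdot L_{x'y'}L_{xy}\xi$,
that is, $\cL^{(2)}(\xi\cdot r)=\sum_pp\cdot\bL_{pr}\xi$. The morphism
$\cL^{(2)}$ commutes with $\mu_r$, so \eqref{sig} and \eqref{outer} give
\begin{align*}
(\sigma\bo\id)\cL^{(2)}(\xi\cdot r)
&=\sum_{p,q}p\cdot\mu_l(\sigma_{pq})\bL_{qr}\xi,\\
\cL^{(2)}(\id\bo\sigma)(\xi\cdot r)
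&=\sum_{p,q}p\cdot\mu_r(\sigma_{qr})\bL_{pq}\xi.
\end{align*}
By Lemma \ref{l:free}, these agree for all $\xi$ and $r$ if and only if
(R3) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{p:mod} and \ref{p:dict}, dynamical representations
of $A_\sigma$ on $V$ correspond bijectively to L-operators on $V$.

For a morphism $\varphi:V\to W$ of $\VectH$,
\[
(\id\bo\varphi)\cL_V(\xi\cdot y)=\sum_xx\cdot\varphi L_{xy}\xi,\qquad
\cL_W(\varphi\bo\id)(\xi\cdot y)=\sum_xx\cdot L_{xy}\varphi\xi .
\]
Thus $\varphi$ is a morphism of L-operators if and only if it commutes
with all $L_{xy}$. It then commutes with the entries $\bar L_{xy}$ of the
inverse matrix, and it always commutes with $\mu_l$ and $\mu_r$. So the
condition is $A_\sigma$-linearity, and the two categories are isomorphic.

By \eqref{dict} and \eqref{tensor},
\begin{align*}
(\cL_V\boxtimes\cL_W)(\xi\cdot\eta\cdot y)
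&=\sum_z(\cL_V\bo\id)(\xi\cdot z\cdot L_{zy}\eta)\\
&=\sum_{x,z}x\cdot L_{xz}\xi\cdot L_{zy}\eta
=\sum_xx\cdot L_{xy}(\xi\cdot\eta).
\end{align*}
Hence $\cL_V\boxtimes\cL_W$ is an L-operator, namely that of
$\pi_V\bo\pi_W$. Similarly, $\id_X$ is the L-operator of $\varepsilon$,
because $[\lambda,e]\cdot y=y\cdot[\lambda y^{-1},e]=y\cdot T_y[\lambda,e]$.

Tensor products of morphisms are $A_\sigma$-linear by \eqref{mor} and
\eqref{tensor}. The constraints of $\VectH$ are isomorphisms of
L-operators, since $\id_X\boxtimes\cL=\cL=\cL\boxtimes\id_X$ and both
bracketings of $\cL_U\boxtimes\cL_V\boxtimes\cL_W$ equal
\[
(\cL_U\bo\id\bo\id)(\id\bo\cL_V\bo\id)(\id\bo\id\bo\cL_W).
\]
Naturality and the pentagon and triangle axioms are inherited from
$\VectH$. Both categories are therefore tensor categories, and the
isomorphism preserves the tensor product, the unit, and the constraints
strictly.
\end{proof}

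\begin{remark}
By \eqref{attach}, \eqref{res}, and \eqref{dict}, the correspondence is
\[
(\pi_V(L_{xy})g)(\lambda)_v=\sum_w\cL_V(\lambda)_{(x,v)(w,y)}\,g(\lambda y)_w .
\]
It is thus the same isomorphism as the one in \cite[Section 11]{ST}.
\end{remark}

\appendix
\section{$(H,X)$-bialgebroids}
A triple $(A,\Delta,\varepsilon)$ as in Section \ref{s:tp} is an
\emph{$(H,X)$-bialgebroid} if, for all $a\in A$,
\begin{gather}
\sum\Delta(a')\otimes a''\equiv\sum a'\otimes\Delta(a'')
\pmod{J\otimes A+A\otimes J},\label{coass}\\
\sum\mu_l(\varepsilon(a')1)a''=a=\sum\mu_r(\varepsilon(a'')1)a'.\label{counit}
\end{gather}
These conditions do not depend on representatives, because $\Delta$ and
$\varepsilon$ respect $\mu_l$ and $\mu_r$.

\begin{proposition}
$A_\sigma$ is an $(H,X)$-bialgebroid, and $\DR(A)$ is a tensor category
for every $(H,X)$-bialgebroid $A$.
\end{proposition}
\begin{proof}
If $a'\in A_{\alpha,\gamma}$ and $a''\in A_{\gamma,\beta}$, then
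$\varepsilon(a')$ and $\varepsilon(a'')$ lie in $MT_\gamma$. By
\eqref{deg}, any $a$ satisfying \eqref{counit} therefore satisfies
\begin{equation}\label{counit2}
\sum\mu_l(\varepsilon(a')h)a''=a\mu_l(h),\qquad
\sum\mu_r(\varepsilon(a'')h)a'=a\mu_r(h)\qquad(h\in M).
\end{equation}
Taking $h=\varepsilon(b')1$ and $h=\varepsilon(b'')1$, respectively, shows
that if $a$ and $b$ satisfy \eqref{counit}, so does $ab$. The generators
of $A_\sigma$ satisfy \eqref{counit}, so all its elements do. On the free
algebra on these generators, the formulas for $\Delta$ define a
homomorphism that is coassociative on generators, and hence everywhere.
This gives \eqref{coass} for $A_\sigma$.

For a general $A$, tensor products of morphisms are $A$-linear by
\eqref{mor} and \eqref{tensor}, so only the $A$-linearity of the
constraints remains. In the two bracketings, $a$ acts on
$\xi\cdot\eta\cdot\zeta$ through the two sides of \eqref{coass}, and
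$J\otimes A+A\otimes J$ contributes zero by \eqref{bal}. The unit
constraints send $h\cdot\xi$ to $\mu_l(h)\xi$ and $\xi\cdot h$ to
$\mu_r(h)\xi$, for $h\in P(I)\subset M$. They are $A$-linear by
\eqref{tensor} and \eqref{counit2}.
\end{proof}

\end{document}
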